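\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\tint}{{\textstyle\int}}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\ad}{ad}
\newcommand{\ass}[1]{\stackrel{#1}{\longleftrightarrow}}

\begin{document}

\title{Obstructions to the Lenard-Magri scheme of integrability}
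\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a necessary and sufficient condition for the Lenard-Magri scheme to continue indefinitely, for a non-degenerate pencil of non-local Hamiltonian structures with coprime denominators. The formal solutions of the recursion form a finite dimensional Lie algebra, and the solutions in differential functions form its center. When the structure to be inverted is non-degenerate, an explicitly bounded number of steps decides the question. For arbitrary denominators, we show that the scheme needs no orthogonality conditions if a certain degree is at most $2$, and that this bound is optimal.
\end{abstract}

\section{Introduction}

The Lenard-Magri scheme \cite{Mag78} is the standard source of integrals of motion for a bi-Hamiltonian PDE. Let us recall it in the form given by De Sole and Kac \cite{DSK12a}. Let $H=AB^{-1}$ and $K=CD^{-1}$ be compatible non-local Hamiltonian structures, in their minimal fractional decompositions, over a field of differential functions $\mc K$ in $u_1,\dots,u_\ell$. Write $\xi\ass{H}P$, or $P\ass{H}\xi$, if $\xi=BF$ and $P=AF$ for some $F$, and similarly for $K$. One looks for a sequence
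\begin{equation}\label{eq:LM}
\xi_{-1}\ass{H}P_0\ass{K}\xi_0\ass{H}P_1\ass{K}\xi_1\ass{H}\cdots
\end{equation}
of vectors of differential functions, in which every $\xi_n$ is \emph{closed}, i.e. has a selfadjoint Frechet derivative. Then $\xi_n=\frac{\delta h_n}{\delta u}$ in a normal extension, the functionals $\tint h_n$ are in involution, and $[P_m,P_n]\in\Ker B^*\cap\Ker D^*$ \cite{DSK12a,DSK13}. For local structures \eqref{eq:LM} reads $H\xi_{n-1}=P_n=K\xi_n$. Usually the sequence \emph{starts from zero}, i.e. $\xi_{-1}=0$.

The difficulty is that each step is a linear differential equation, whose solutions need not be differential functions. In \cite[Thm.7.24]{Olv93} solvability is a hypothesis. By the main theorem of \cite{DSK12a} (Theorem 7.7 there), if $K$ is non-degenerate, a finite sequence starting from zero extends to an infinite one, provided that
\begin{equation}\label{eq:orth}
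\big(\Span\{\xi_n\}_{n=0}^N\big)^\perp\subset\im C\,,\qquad
\big(\Span\{P_n\}_{n=0}^N\big)^\perp\subset\im B\,.
\end{equation}
Orthogonality conditions of this kind go back to \cite{BDSK09}, and they are kept in \cite{DSK12b,DSK13}. For local structures with $K$ strongly skewadjoint, De Sole, Kac and Turhan proved that the scheme works if the common Casimirs have codimension at most $1$ among the Casimirs of $K$ \cite[Sec.2.6]{DSKT15}. In \cite{DSKT14} they treated one pair of codimension $2$ by differential order estimates. Other sufficient conditions, for weakly non-local operators, are due to Wang \cite{Wan09} and Carpentier \cite{Car17}.

In the present paper we solve \eqref{eq:LM} in a linear closure of $\mc K$, where this is always possible, and determine which of these \emph{formal sequences} consist of differential functions. Throughout, we allow $\mc K$ to be replaced by a larger field of differential functions. Let $\mc C$ be the field of constants. The formal sequences vanishing for $n\ll0$ form a vector space over $\mc C((z))$, where $z$ acts as the shift. If $K$ is non-degenerate, its dimension is
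\begin{equation}\label{eq:d}
d=\deg B+\deg C\,,
\end{equation}
where $\deg$ is the degree of the Dieudonn\'e determinant. For local structures $d=\deg K$.

The first result is Theorem \ref{thm:lie}, with its Corollary \ref{cor:center}. Assume that $B$ and $D$ are \emph{coprime}, i.e. $\Ker B^*\cap\Ker D^*=0$ in the linear closure. This is automatic if $H$ or $K$ is local. Assume also that the pencil $K-zH$ is non-degenerate ($K$ itself need not be). We prove that the above space is a finite dimensional Lie algebra $\mf g$ with a non-degenerate invariant symmetric bilinear form, and that \emph{the Lenard-Magri sequences are exactly the elements of the center of $\mf g$}. For sequences not starting from zero there is a similar criterion, in a Lie algebra containing $\mf g$ as an ideal of codimension $1$.

Next, for non-degenerate $K$, we make this criterion finite. Theorem \ref{thm:finite} gives an explicit number $\nu$, depending only on $\ell$, $d$ and the orders of the data, such that any finite Lenard-Magri sequence, after removal of its last $\nu+1$ steps, extends to an infinite one. No such number depending only on $\ell$ and $d$ exists.

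After that we drop coprimality and ask when the scheme needs no hypothesis at all. Theorem \ref{thm:main} states that, for non-degenerate $K$, \emph{every finite Lenard-Magri sequence starting from zero extends to an infinite one if $d\leq2$, and every finite Lenard-Magri sequence extends if $d\leq1$}. Both bounds are optimal, already for local structures. A relative version of this theorem contains the case \eqref{eq:orth} (Proposition \ref{prop:orth}), and raises the codimension allowed in \cite{DSKT15} from $1$ to $2$.

For non-coprime denominators closedness does not propagate along every sequence. Example \ref{ex:closed} shows that \cite[Thm.6.19(b)]{DSK12a}, which asserts that it does, needs an additional hypothesis. We do not use that statement, and Proposition \ref{prop:orth} recovers the existence theorem that was deduced from it.

Several of our tools have predecessors. The derivations $\Theta_i$ of Section \ref{sec:2} are a form of Marvan's characteristic element of a zero curvature representation \cite{Mar93}, see also \cite{Sak02}. Viewing \eqref{eq:LM} as a Casimir of the pencil is classical \cite{GZ00}. The algebra $\mf g$ is an analogue of the Lie algebra on the kernel of a finite dimensional Poisson tensor, used for pencils in \cite{BI14}. Lie algebras with an invariant form are known to describe non-homogeneous operators of hydrodynamic type, see \cite{GOSV25}. The observation in \cite{DSKT14} that the obstruction at each step is a Casimir is a precursor of our bracket.

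We have not obtained the Lie algebra, or the finite test, for non-coprime denominators, and we do not claim that $\nu$ is close to optimal. Linear independence of the $P_n$, which is also needed for integrability, is a separate question; for it we refer to the differential order criterion of \cite{DSK12b,DSK13}.

\section{Linear equations over a field of differential functions}\label{sec:2}

\subsection{The linear closure and the Lagrange form}

Let $\mc K$ be a field of differential functions in $u_1,\dots,u_\ell$, of characteristic zero. Thus the partial derivatives $\partial_{i,n}=\partial/\partial u_i^{(n)}$ are commuting derivations of $\mc K$, almost all of them kill any given element, and
\begin{equation}\label{eq:comm}
[\partial_{i,n},\partial]=\partial_{i,n-1}\qquad(n\geq0)\,,
\end{equation}
where $\partial_{i,-1}=0$. We may and will assume that the field of constants $\mc C$ is algebraically closed. We fix a linearly closed differential field $\mc U\supset\mc K$ with the same constants, see \cite{CDSK14}. It can be chosen to contain any given extension of $\mc K$ with constants $\mc C$. All kernels are taken over $\mc U$.

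Let $X_Q=\sum_{i}\sum_{n\geq0}(\partial^nQ_i)\partial_{i,n}$. It acts on an operator through its coefficients, and the Frechet derivative is given by $D_\xi Q=X_Q(\xi)$. We often take for $Q,F,\dots$ vectors of differential indeterminates, and then write $f\sim g$ if $f-g$ is the derivative of an expression linear in each of them. An expression linear in $Q$ can be written \emph{uniquely} as $Q\cdot b+\partial\gamma$, with $b$ independent of $Q$ and $\gamma$ linear in $Q$.

Let $M=\sum_kM_k\partial^k$ be a non-degenerate $r\times r$ matrix differential operator over $\mc K$. We use the following standard facts (cf. \cite{CDSK14}). The map $M$ is surjective on $\mc U^r$. Both $\Ker M$ and $\Ker M^*$ have dimension $\deg M$ over $\mc C$, and $M$ is invertible if and only if $\deg M=0$. The module $\mc K[\partial]^r/\mc K[\partial]^rM$ has dimension $\deg M$ over $\mc K$, and evaluation at the elements of a basis of $\Ker M$ gives a $\mc U$-basis of the space of its $\mc K$-linear maps to $\mc U$.

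For $\xi\in\Ker M^*$ we have $\xi\cdot MW=\partial\langle W,\xi\rangle$, where
\begin{equation}\label{eq:lagr}
\langle W,\xi\rangle=\sum_{0\leq j<k}\big((-\partial)^{k-1-j}(M_k^T\xi)\big)\cdot\partial^jW
\end{equation}
is the \emph{Lagrange form}. It gives a non-degenerate pairing $\Ker M\times\Ker M^*\to\mc C$. Indeed, if the operator $\langle\,\cdot\,,\xi\rangle$ kills $\Ker M$, it has the form $\rho M$. Then $\xi^T=\partial\circ\rho$, so $\xi=0$. Finally, we define $b(W,\xi)\in\mc U^\ell$ by
\begin{equation}\label{eq:b}
\xi\cdot X_Q(M)W\sim Q\cdot b(W,\xi)\,.
\end{equation}

\subsection{Local elements}

Let $\mc P\subset\mc U$ be the union of all finite dimensional $\partial$-stable $\mc K$-subspaces. It is a differential subalgebra, and it contains the entries of all elements of $\Ker M$.

\begin{lemma}\label{lem:ext}
The $\partial_{i,n}$, $n\geq-1$, extend uniquely from $\mc K$ to derivations of $\mc P$ which satisfy \eqref{eq:comm} and almost all of which kill any given element. They preserve every finite dimensional $\partial$-stable $\mc K$-subspace.
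\end{lemma}
\begin{proof}
Let $\mc E$ be such a subspace and fix a basis of it. Choose $N$ larger than the differential orders of the entries of the matrix of $\partial$ in this basis. For $n\geq N$ let $\partial_{i,n}$ act on $\mc E$ through the coordinates, so that \eqref{eq:comm} holds for $n>N$. Define the remaining $\partial_{i,n}$ by \eqref{eq:comm} and descending induction. All of them obey the Leibniz rule for products of an element of $\mc K$ and an element of $\mc E$.

Two families with these properties agree on $\mc E$ for large $n$, since both kill a basis. By \eqref{eq:comm} they agree for all $n$. This gives uniqueness, and shows that the maps on the various $\mc E$ glue. Likewise, the Leibniz rule on $\mc E\times\mc E'$ holds for large $n$, as one sees on bases, and it passes to all $n$ by \eqref{eq:comm}.
\end{proof}

The derivations $\Theta_i=\partial_{i,-1}$ of $\mc P$ are $\mc K$-linear, but in general non-zero. We call $y\in\mc P$ \emph{local} if $\Theta_i\partial^jy=0$ for all $i$ and all $j\geq0$. A vector or a series is local if all its entries or coefficients are.

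\begin{proposition}\label{prop:local}
The local elements form a differential algebra, whose field of fractions $\mc L$ is a field of differential functions extending $\mc K$. Conversely, if $y\in\mc P$ lies in a field of differential functions $\tilde{\mc K}\subset\mc U$ extending $\mc K$, then $y$ is local.
\end{proposition}
\begin{proof}
Let $\mc E$ be the $\mc K$-span of the $\partial^jy$. Then $y$ is local if and only if all $\Theta_i$ vanish on $\mc E$. Hence, by Lemma \ref{lem:ext}, the local elements form an algebra stable under $\partial$ and the $\partial_{i,n}$.

Let $y$ be local and let $R_{m,n}=[\partial_{i,m},\partial_{j,n}]$ on $\mc E$. These maps are $\mc K$-linear, and almost all of them kill a basis, so only finitely many are non-zero. We have $R_{-1,n}=R_{m,-1}=0$ and
$$
[R_{m+1,n},\partial]=R_{m,n}+R_{m+1,n-1}\,.
$$
If some $R_{m,n}$ is non-zero, take one with $m+n$ maximal, and then with $m$ maximal. The displayed equation gives a contradiction. So the partial derivatives commute on $\mc L$.

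For the converse, the partial derivatives of $\tilde{\mc K}$ agree on $\mc E$ with those of Lemma \ref{lem:ext} for large $n$, hence for all $n\geq-1$. Thus $\Theta_i\mc E=0$.
\end{proof}

\begin{proposition}\label{prop:theta}
Let $\{V_a\}$ and $\{\xi^a\}$ be dual bases of $\Ker M$ and $\Ker M^*$. For $W\in\Ker M$ and $j\geq0$ we have
\begin{equation}\label{eq:theta}
\Theta_i\partial^jW=-\sum_ab_i(W,\xi^a)\,\partial^jV_a\,.
\end{equation}
Consequently, $W$ is local if and only if $b(W,\Ker M^*)=0$.
\end{proposition}
\begin{proof}
Evaluation at $W$ followed by $\Theta_i$ is a $\mc K$-linear map $\mc K[\partial]^r/\mc K[\partial]^rM\to\mc U$. Hence $\Theta_i\partial^jW=\sum_af_{ia}\partial^jV_a$, with $f_{ia}\in\mc U$ independent of $j$. By \eqref{eq:comm} we have $X_Q\partial-\partial X_Q=\sum_iQ_i\Theta_i$ on $\mc P$. Applying $X_Q$ to $MW=0$, we get
$$
X_Q(M)W+MX_Q(W)+\sum_i\sum_{0\leq j<k}M_k\partial^{k-1-j}\big(Q_i\,\Theta_i\partial^jW\big)=0\,.
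$$
Multiply by $\xi\in\Ker M^*$ and integrate by parts. By \eqref{eq:lagr} and \eqref{eq:b}, the result is $b_i(W,\xi)+\sum_af_{ia}\langle V_a,\xi\rangle=0$. This proves both claims.
\end{proof}

\subsection{Equations with a parameter}

We denote by $\mc K(\partial)$ the skewfield of rational pseudodifferential operators. The variable $z$ commutes with everything.

\begin{proposition}\label{prop:param}
Let $M(z)$ be an $r\times r$ matrix over $\mc K[\partial][z]$.
\begin{enumerate}[(a)]
\item
Suppose that $M(0)$ is non-degenerate. Then $M(z)$ is surjective on $\mc U[[z]]^r$, and every solution of $M(z)W\equiv0\bmod z^N$ lifts to an exact solution. The kernels $\Lambda$ and $\Lambda^*$ of $M(z)$ and $M(z)^*$ in $\mc U[[z]]^r$ lie in $\mc P[[z]]^r$. They are free $\mc C[[z]]$-modules of rank $\deg M(0)$, dual under the Lagrange form, and \eqref{eq:theta} holds for dual bases. The first $N$ coefficients of $W\in\Lambda$ are local if and only if $b(W,\Lambda^*)\equiv0\bmod z^N$.
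\item
Suppose only that $M(z)$ is invertible over $\mc K(\partial)((z))$. Then $M(z)$ is surjective on $\mc U((z))^r$. The kernels of $M(z)$ and $M(z)^*$ in $\mc U((z))^r$ lie in $\mc P((z))^r$, and are dual finite dimensional spaces over $\mc C((z))$. Proposition \ref{prop:theta} holds for them.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Surjectivity, lifting and freeness follow by solving order by order. The pairing is perfect because it is so modulo $z$. Modulo $z^N$, the operator $M(z)$ is block triangular with $N$ diagonal blocks $M(0)$. Its adjoint, with respect to the coefficient of $z^{N-1}$ in the dot product, is $M(z)^*$. The two kernels have dual bases $\{z^kV_a\}$ and $\{z^{N-1-k}\xi^a\}$, $0\leq k<N$. Now apply Proposition \ref{prop:theta}.

(b) If $M(0)$ is degenerate, then invertible row operations over $\mc K[\partial]$ make a row of $M(z)$ divisible by $z$; divide it by $z$. This strictly enlarges the $\mc K(\partial)[[z]]$-module spanned by the rows, which has finite colength in $\mc K(\partial)[[z]]^r$. So after finitely many steps we get $M=RM'$, where $M'$ is as in (a) and $R$ is invertible over $\mc K[\partial][z^{\pm1}]$. Then $\Ker M=\Ker M'$ and $R^*\Ker M^*=\Ker M'^*$. For $W\in\Ker M$, the values $\langle W,\xi\rangle$ and $b(W,\xi)$ for $M$ equal $\langle W,R^*\xi\rangle$ and $b(W,R^*\xi)$ for $M'$. Hence (b) follows from (a).
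\end{proof}

\section{Hamiltonian structures and Lenard-Magri sequences}\label{sec:3}

\subsection{The Jacobi identity}

Let $H=AB^{-1}$ be any fractional decomposition of a skewadjoint rational $\ell\times\ell$ matrix pseudodifferential operator over $\mc K$, so that $A^*B+B^*A=0$. Define the bidifferential operator $\beta=\beta_{A,B}$ by
\begin{equation}\label{eq:beta}
BF_2\cdot X_Q(A)F_1+AF_2\cdot X_Q(B)F_1\sim Q\cdot\beta(F_1,F_2)\,.
\end{equation}
Applying $X_Q$ to $A^*B+B^*A=0$, we see that $\beta$ is skewsymmetric. By \cite[Prop.6.10]{DSK12a}, $H$ is a Hamiltonian structure if and only if
\begin{equation}\label{eq:jacobi}
AF_3\cdot\beta(F_1,F_2)+AF_1\cdot\beta(F_2,F_3)+AF_2\cdot\beta(F_3,F_1)\sim0\,.
\end{equation}
(This is condition (iii) of \cite[Prop.6.8]{DSK12a}, evaluated on three indeterminates.) For $Y\in\mc K^\ell$, the Lie derivative of $H$ is $L_YH=X_Y(H)-D_YH-HD_Y^*$.

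\begin{lemma}\label{lem:lie}
\begin{enumerate}[(a)]
\item
For $Y\in\mc K^\ell$ we have
$$
F_2\cdot B^*(L_YH)BF_1\sim Y\cdot\beta(F_1,F_2)-AF_1\cdot D_Y^*BF_2+AF_2\cdot D_Y^*BF_1\,.
$$
\item
If $H$ is Hamiltonian, $F\in\mc K^\ell$, $Y=AF$ and $\xi=BF$, then
$$
B^*(L_YH)B=A^*(D_\xi-D_\xi^*)A\,.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Since $B^*H=-A^*$, we have
$$
B^*(L_YH)B=B^*X_Y(A)+A^*X_Y(B)-B^*D_YA+A^*D_Y^*B\,,
$$
which gives (a). For (b), substitute $X_Q(A)F=D_YQ-AD_FQ$ and $X_Q(B)F=D_\xi Q-BD_FQ$ in \eqref{eq:beta}. The terms with $D_F$ cancel, so $\beta(F,F_k)=D_Y^*BF_k+D_\xi^*AF_k$. Hence, by \eqref{eq:jacobi} with $F_3=F$, the right hand side in (a) is $\sim AF_2\cdot(D_\xi-D_\xi^*)AF_1$.
\end{proof}

\subsection{Formal sequences}

From now on $H=AB^{-1}$ and $K=CD^{-1}$ are minimal fractional decompositions of compatible Hamiltonian structures over $\mc K$. Minimality means that $\Ker A\cap\Ker B=0=\Ker C\cap\Ker D$, see \cite[Prop.2.12]{DSK12a}. The following lemma is essentially known \cite{CDSK14}. It applies to $K$ as well.

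\begin{lemma}\label{lem:assoc}
For $\xi,P\in\mc U^\ell$ we have $\xi\ass{H}P$ if and only if $A^*\xi+B^*P=0$. In this case the vector $F$ with $\xi=BF$, $P=AF$ is obtained from $(\xi,P)$ by a fixed differential operator over $\mc K$.
\end{lemma}
\begin{proof}
By row reduction and minimality, $T\binom BA=\binom10$ for some invertible $T$ over $\mc K[\partial]$. This gives the second claim. It also shows that $(A^*\ B^*)$ has a right inverse. Since $(A^*\ B^*)T^{-1}=(0\ T')$, the square matrix $T'$ is invertible. The first claim follows.
\end{proof}

\begin{definition}
A \emph{formal sequence} is a finite or infinite sequence \eqref{eq:LM} with terms in $\mc U^\ell$. It is a \emph{Lenard-Magri sequence} if its entries lie in a field of differential functions extending $\mc K$, and all $\xi_n$ are closed.
\end{definition}

Finite sequences are written $\xi_{-1},P_0,\dots,P_N,\xi_N$, with $N\geq0$. When a finite Lenard-Magri sequence is given, we enlarge $\mc K$ so that it contains its entries. A sequence starting from zero is prolonged to the left by zeros. We call $Y\in\mc K^\ell$ a \emph{symmetry} if $L_YH=L_YK=0$. By Lemma \ref{lem:lie}(b), every $P_n$ of a finite Lenard-Magri sequence is a symmetry.

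By column reduction there is an invertible matrix $U$ over $\mc K[\partial]$ such that
\begin{equation}\label{eq:U}
\begin{pmatrix}B&-D\\0&1\end{pmatrix}U=\begin{pmatrix}E&0\\ *&\tilde B\end{pmatrix}\,,
\qquad
U=\begin{pmatrix}*&\tilde D\\ *&\tilde B\end{pmatrix}\,.
\end{equation}
Thus $E$ and $\tilde B$ are non-degenerate, $\deg B=\deg E+\deg\tilde B$, and $\Ker E^*=\Ker B^*\cap\Ker D^*$. So $B$ and $D$ are coprime if and only if $\deg E=0$. Let
\begin{equation}\label{eq:pencil}
\mc A=C\tilde B-zA\tilde D\,,\qquad\mc B=D\tilde B=B\tilde D\,,
\qquad\text{so that}\quad K-zH=\mc A\mc B^{-1}\,.
\end{equation}
The pencil is \emph{non-degenerate} if $\mc A$ is invertible over $\mc K(\partial)((z))$. This holds if $H$ or $K$ is non-degenerate. If $K$ is non-degenerate, then
\begin{equation}\label{eq:deg}
\deg\mc A|_{z=0}=d-\deg E\,.
\end{equation}

Any $W_n\in\mc U^\ell$ defines a triple $P_n\ass{K}\xi_n\ass{H}P_{n+1}$ by
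\begin{equation}\label{eq:triple}
P_n=C\tilde BW_n\,,\qquad\xi_n=\mc BW_n\,,\qquad P_{n+1}=A\tilde DW_n\,.
\end{equation}
By Lemma \ref{lem:assoc} and invertibility of $U$, the vector $W_n$ is recovered from this triple by a differential operator over $\mc K$. If $B$ and $D$ are coprime, every triple arises in this way, because by \eqref{eq:U} the equation $BF=DG$ then forces $(F,G)=(\tilde DW_n,\tilde BW_n)$.

Hence a power series $W=\sum_nW_nz^n$ with $\mc AW=Y$ defines an infinite formal sequence $P_0=Y,\xi_0,P_1,\dots$. A Laurent series with $\mc AW=0$ defines a formal sequence vanishing for $n\ll0$. In the coprime case both correspondences are bijective.

\begin{lemma}\label{lem:closed}
Let the pencil be non-degenerate and let $Y$ be a symmetry. If $W\in\mc L((z))^\ell$ and $\mc AW=cY$, with $c\in\mc C((z))$, then all coefficients of $\xi=\mc BW$ are closed.
\end{lemma}
\begin{proof}
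Lemma \ref{lem:lie}(b) holds over $\mc L$ for $K-zH=\mc A\mc B^{-1}$, for every constant value of $z$. Both of its sides are polynomial in $z$ and $\mc C$-linear in $F$, so it holds for the series $F=W$. Thus $\mc A^*(D_\xi-D_\xi^*)\mc A=c\,\mc B^*L_Y(K-zH)\mc B=0$. It remains to cancel $\mc A$ and $\mc A^*$.
\end{proof}

\section{The Lie algebra of a bi-Hamiltonian structure}\label{sec:4}

In this section the pencil is non-degenerate, $B$ and $D$ are coprime, and $Y$ is a symmetry, possibly zero. Consider the $\mc C((z))$-spaces
$$
\mf g=\{W\in\mc U((z))^\ell\mid\mc AW=0\}\,,\qquad
\hat{\mf g}=\{(W,c)\in\mc U((z))^\ell\times\mc C((z))\mid\mc AW=cY\}\,.
$$
We identify $W$ with $(W,0)$. By Proposition \ref{prop:param}(b), $\mf g$ is finite dimensional and has codimension $1$ in $\hat{\mf g}$. If $K$ is non-degenerate, then $\dim\mf g=d$ by \eqref{eq:deg}. For $w_k=(F_k,c_k)$, with $c_k$ constant, let
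$$
\hat\beta(w_1,w_2)=\beta_{\mc A,\mc B}(F_1,F_2)-c_1D_Y^*\mc BF_2+c_2D_Y^*\mc BF_1\,.
$$
We write $\langle\cdot\,,\cdot\rangle$ for the Lagrange form of $\mc A$.

\begin{theorem}\label{thm:lie}
\begin{enumerate}[(a)]
\item
There is a unique Lie bracket on $\hat{\mf g}$, with values in $\mf g$, such that $\mc B[w_1,w_2]=\hat\beta(w_1,w_2)$. The bilinear form $(V|V')=\langle V,\mc BV'\rangle$ on $\mf g$ is symmetric, non-degenerate and $\hat{\mf g}$-invariant.
\item
An element $w=(W,c)\in\hat{\mf g}$ is local if and only if $[w,\mf g]=0$. In this case all coefficients of $\mc BW$ are closed.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\mc A^*\mc B+\mc B^*\mc A=0$, the operator $\mc B$ maps $\mf g$ to $\Ker\mc A^*$. If $V\in\mf g$ and $\mc BV=0$, then all $\xi_n$ in the corresponding sequence vanish. By Lemma \ref{lem:assoc} all $P_n$ lie in $\Ker B^*\cap\Ker D^*=0$, so $V=0$. By Proposition \ref{prop:param}(b), the map $\mc B:\mf g\to\Ker\mc A^*$ is therefore bijective, and $(\cdot|\cdot)$ is non-degenerate. We have
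$$
\mc BF_2\cdot\mc AF_1+\mc AF_2\cdot\mc BF_1=\partial\omega(F_1,F_2)
$$
for a unique, hence symmetric, bidifferential operator $\omega$. Taking $F_2=V'\in\mf g$, we get $\omega(F_1,V')=\langle F_1,\mc BV'\rangle$. So $(\cdot|\cdot)$ is symmetric.

Next, let $F_1,F_2,F_3$ be indeterminates, and consider the sum over cyclic permutations
\begin{equation}\label{eq:psi}
\sum_{\rm cyc}(\mc AF_3-c_3Y)\cdot\hat\beta(w_1,w_2)\,.
\end{equation}
It is alternating in $w_1,w_2,w_3$, so it has no terms containing two of the $c_k$. Its part free of the $c_k$ is $\sim0$, by \eqref{eq:jacobi} for the pencil. The coefficient of each $c_k$ is $\sim0$ by Lemma \ref{lem:lie}(a), because $L_Y(K-zH)=0$. (These identities hold for all constant $z$, hence identically in $z$.) Therefore \eqref{eq:psi} equals $\partial\psi(w_1,w_2,w_3)$, for a unique trilinear differential expression $\psi$ with coefficients in $\mc K[z]$. By uniqueness, $\psi$ is alternating. Its values on $\hat{\mf g}$ lie in $\mc C((z))$.

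Take $w_1,w_2\in\hat{\mf g}$ and $w_3=(F,0)$, with $F$ indeterminate. We get $\mc AF\cdot\hat\beta(w_1,w_2)=\partial\psi(w_1,w_2,F)$. By the uniqueness of integration by parts, this means that
\begin{equation}\label{eq:key}
\mc A^*\hat\beta(w_1,w_2)=0\,,\qquad
\psi(w_1,w_2,F)=\langle F,\hat\beta(w_1,w_2)\rangle\quad\text{for all }F\,.
\end{equation}
The first equation shows that the bracket is well defined. The second gives $([w_1,w_2]|V)=\psi(w_1,w_2,V)$ for $V\in\mf g$, which proves invariance.

Now observe that $\hat{\mf g}$ is the kernel of
\begin{equation}\label{eq:hatM}
\hat M=\begin{pmatrix}\mc A&-Y\\0&\partial\end{pmatrix}\,.
\end{equation}
The kernel of $\hat M^*$ consists of the pairs $(\mc BV,e)$ with $V\in\mf g$ and $\partial e=-Y\cdot\mc BV$. The Lagrange form of such a pair with $w=(W,c)$ is $\langle W,\mc BV\rangle+ce$. Since $\mc AV=0$, comparison of \eqref{eq:b} with \eqref{eq:beta} gives
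\begin{equation}\label{eq:bhat}
b\big(w,(\mc BV,e)\big)=\hat\beta(w,V)=\mc B[w,V]\,.
\end{equation}
So (b) follows from Proposition \ref{prop:param}(b) and Lemma \ref{lem:closed}.

It remains to prove the Jacobi identity. Let $\{V_a\}$ and $\{V^a\}$ be dual bases of $\mf g$, and complete $\{V_a\}$ to a basis of $\hat{\mf g}$ by an element with $c=1$. The dual basis of $\Ker\hat M^*$ consists of $(0,1)$ and of pairs $(\mc BV^a,e^a)$. By invariance,
$$
[w,V^a]=-\sum_e([w,V_e]\,|\,V^a)\,V^e\,.
$$
Hence \eqref{eq:theta} and \eqref{eq:bhat} give
$$
\Theta_i\partial^jw=\sum_e(\mc BV^e)_i\,\partial^j[w,V_e]\,.
$$
Apply the $\mc K$-linear derivation $\Theta_i$ to the constant $\psi(w_1,w_2,V)$, where $w_1,w_2\in\hat{\mf g}$ and $V\in\mf g$. The vectors $\mc BV^e$ are linearly independent over $\mc C((z))$, so for each $e$
$$
\psi([w_1,V_e],w_2,V)+\psi(w_1,[w_2,V_e],V)+\psi(w_1,w_2,[V,V_e])=0\,.
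$$
The last term equals $([V_e,[w_1,w_2]]\,|\,V)$. Since $V$ is arbitrary, we get the Jacobi identity for $w_1,w_2,V_e$. This suffices, because $\mf g$ has codimension $1$ in $\hat{\mf g}$.
\end{proof}

\begin{corollary}\label{cor:center}
\begin{enumerate}[(a)]
\item
An infinite formal sequence starting from zero is a Lenard-Magri sequence if and only if the corresponding series $W$ lies in the center of $\mf g$.
\item
Let $\xi_{-1}\ass{H}Y\ass{K}\xi_0$ be a Lenard-Magri sequence. An infinite formal continuation of it is a Lenard-Magri sequence if and only if $(W,1)$ lies in the center of $\hat{\mf g}$.
\item
The codimension of the center of $\mf g$ is $0$, $3$, or at least $5$.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (a) and (b) follow from Theorem \ref{thm:lie}(b) and Proposition \ref{prop:local}. The center of $\mf g$ is the radical of the alternating trilinear form $\psi$ on $\mf g$. In dimensions $1$, $2$ and $4$ every such form has a non-zero radical, which gives (c).
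\end{proof}

\section{A finite test}\label{sec:5}

In this section $K$ is non-degenerate, and $B$ and $D$ are coprime.

\begin{theorem}\label{thm:finite}
Let $\xi_{-1},P_0,\dots,P_N,\xi_N$ be a Lenard-Magri sequence. Let $m\geq1$ be a bound for the orders of $\mc A$ and $\mc B$, for the differential orders of their coefficients, and, unless $\xi_{-1}=0$, for the differential order of $P_0$. Let
$$
\nu=5(d+1)\,6^{\,2(2d+1)\ell m}\,.
$$
If $N>\nu$, then $\xi_{-1},P_0,\dots,P_{N-\nu-1},\xi_{N-\nu-1}$ extends to an infinite Lenard-Magri sequence.
\end{theorem}

We need to bound the order of vanishing in $z$ of the structure constants of $\hat{\mf g}$. The point is that the second equation in \eqref{eq:key} holds for all $F$, so these constants behave like critical values of a polynomial. The following lemma makes this precise.

\begin{lemma}\label{lem:crit}
Let $k$ be an algebraically closed field of characteristic zero. Let $I\subset k[z,y_1,\dots,y_n]$ be an ideal generated by polynomials of degree at most $\delta$, and let $s$ be a column of polynomials of degree at most $\delta'$. Suppose that
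$$
\frac{\partial s}{\partial y_j}\equiv\Omega_js\mod I\qquad(1\leq j\leq n)
$$
for some polynomial matrices $\Omega_j$. If $y(z)\in k[[z]]^n$ is a zero of $I$ and $s(z,y(z))\neq0$, then $s(z,y(z))$ vanishes at $z=0$ to order at most $\delta'\delta^n$.
\end{lemma}
\begin{proof}
Let $Z$ be an irreducible component of the zero set of $I$ containing the arc $(z,y(z))$. Its codimension is at most $n$, so $\deg Z\leq\delta^n$ by B\'ezout's theorem. After adjoining a root of $z$, the arc lifts to the normalization of $Z$. Let $p$ be the center of the lifted arc.

Among the irreducible components of $\{z=0\}$ through $p$ choose one, $\Delta$, for which the ratio $v_\Delta(s)/v_\Delta(z)=a/e$ is minimal. Here $v_\Delta(s)$ is the least order of an entry of $s$ along $\Delta$. By B\'ezout's theorem, $a/e\leq v_\Delta(s)\leq\delta'\deg Z$. By normality, $\sigma=z^{-a}s^{\otimes e}$ is regular at $p$, and it does not vanish identically on $\Delta$. It suffices to prove that $\sigma(p)\neq0$, for then $s$ has order $a/e$ along the arc.

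There are polynomial matrices $\Omega_j'$ such that every $k$-derivation $\theta$ of $k(Z)$ with $\theta z=0$ satisfies
\begin{equation}\label{eq:sigma}
\theta\sigma=\sum_j(\theta y_j)\,\Omega_j'\sigma\,.
\end{equation}
Lift a transcendence basis of $k(\Delta)$ to elements $x_i\in k(Z)$. Then $k(Z)$ embeds, compatibly with $v_\Delta$, in the field of Puiseux series in $z$ over the algebraic closure of $k(x)$. The derivations $\partial/\partial x_i$ act on these series coefficientwise. Taking constant terms in \eqref{eq:sigma}, we get $d\sigma=\sum_j\Omega_j'\sigma\,dy_j$ on the smooth part of $\Delta$.

If $\Delta$ is a point there is nothing left to prove. Otherwise, take an irreducible curve in $\Delta$ through $p$, which meets the open set where $\Delta$ is smooth and $\sigma$ is regular and non-zero. On a branch of it at $p$, with parameter $t$, we have $d\sigma/dt=\Omega(t)\sigma$ for a matrix $\Omega(t)$ over $k[[t]]$. A non-zero solution of such an equation does not vanish at $t=0$.
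\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
If $\xi_{-1}=0$, we can prefix two zero terms and reduce to the case $P_0=0$. So we assume that $m$ bounds the differential order of $Y=P_0$.

The operator \eqref{eq:hatM} is as in Proposition \ref{prop:param}(a). Its module $\hat\Lambda$ of power series solutions has a basis $w_0=(V_0,1)$, $w_a=(V_a,0)$, $1\leq a\leq d$. Let $\xi^1,\dots,\xi^d\in\mc U[[z]]^\ell$ be the basis of $\Ker\mc A^*$ dual to $V_1,\dots,V_d$. Let $\phi_{abc}=\psi(w_a,w_b,w_c)\in\mc C[[z]]$. By \eqref{eq:key},
\begin{equation}\label{eq:critical}
\psi(w_a,w_b,F)=\sum_{e=1}^d\phi_{abe}\langle F,\xi^e\rangle
\qquad(0\leq a,b\leq d,\ \text{all }F)\,.
\end{equation}
Let $\Phi=(\phi_{abc})$ be the matrix with rows $0\leq a\leq d$ and columns $(b,c)$, $1\leq b,c\leq d$. We claim that its non-zero elementary divisors divide $z^\nu$. Let $r\leq d+1$ be its rank; we may assume $r\geq1$. It suffices to show that some $r\times r$ minor has order at most $\nu$.

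The expression \eqref{eq:psi} has degree at most $2$ in $z$, and order at most $2m$ in each $F_k$. So $\psi$ has degree at most $2$ in $z$, and depends only on the jets $(F_k,\dots,\partial^{2m-1}F_k)$, each with $2\ell m$ entries. The linear form $\langle F,\xi^e\rangle$ depends only on the same jet of $F$. Replace the jets of $V_0,\dots,V_d$ by independent variables, and the forms $\langle\,\cdot\,,\xi^e\rangle$ by variable linear forms $\eta^e$. This gives $n=2(2d+1)\ell m$ variables. The $\phi_{abc}$ become polynomials of degree at most $5$ in these variables and $z$, and \eqref{eq:critical} becomes a system of equations of degree at most $6$. Let $I$ be the ideal they generate, over the algebraic closure of $\mc U$.

When the jet of $V_a$ varies in the direction $F$, the derivative of $\phi_{abc}$ is
$$
\psi(F,w_b,w_c)\equiv\sum_{e=1}^d\eta^e(F)\,\phi_{ebc}\mod I\,,
$$
and similarly for the second and third indices. So each partial derivative of $\Phi$ has the form $\Omega'\Phi+\Phi\Omega''$ modulo $I$. Therefore the column $s$ of its $r\times r$ minors satisfies the hypothesis of Lemma \ref{lem:crit}, with $\delta=6$ and $\delta'=5(d+1)$. The actual jets and linear forms give a zero of $I$ in power series. The claim follows.

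By \eqref{eq:triple}, the given sequence defines $W_0,\dots,W_{N-1}\in\mc K^\ell$ such that $(\sum_nW_nz^n,1)$ is killed by $\hat M$ modulo $z^N$. Lift it to $w=\sum_ax_aw_a\in\hat\Lambda$. The first $N$ coefficients of $w$ are local. By Proposition \ref{prop:param}(a), \eqref{eq:bhat} and \eqref{eq:key}, we get $x\Phi\equiv0\bmod z^N$. By the Smith normal form, there is $x'\equiv x\bmod z^{N-\nu}$ with $x'\Phi=0$. The element $w'=\sum_ax_a'w_a$ commutes with $\mf g$. Its last component is $\equiv1\bmod z^{N-\nu}$, so after dividing by it we may assume that it equals $1$. By Corollary \ref{cor:center}(b), $w'$ defines the required infinite sequence.
\end{proof}

\section{The Lenard-Magri scheme for arbitrary denominators}\label{sec:6}

In this section $K$ is non-degenerate, but $B$ and $D$ need not be coprime. Let $\mf s$ be the $\mc C((z))$-space of infinite formal sequences vanishing for $n\ll0$, and let $\mf s_0$ be the subspace of local ones. In the coprime case $\mf s=\mf g$, and $\mf s_0$ is the center of $\mf g$.

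\subsection{Sharp conditions for applicability}

By Lemma \ref{lem:assoc}, an element of $\mf s$ is the same as a pair $(F,G)\in\mc U((z))^{2\ell}$ with $BF=zDG$ and $CG=AF$. Its generating series are $\xi=DG$ and $P=CG$.

\begin{proposition}\label{prop:radical}
The space $\mf s$ has dimension $d$, and $\mf s_0$ is the radical of the skewsymmetric vector valued form
$$
z\,\beta_{C,D}(G,G')-\beta_{A,B}(F,F')
$$
on $\mf s$. In particular, the codimension of $\mf s_0$ is never $1$.
\end{proposition}
\begin{proof}
We have $\mf s=\Ker M$, where $M=\left(\begin{smallmatrix}B&-zD\\-A&C\end{smallmatrix}\right)$ and $\deg M(0)=d$. By Lemma \ref{lem:assoc}, $\Ker M^*$ consists of the pairs $(-P',z\xi')$ coming from elements $(F',G')\in\mf s$. For such a pair, the left hand side of \eqref{eq:b} is
$$
z\big(DG'\cdot X_Q(C)G+CG'\cdot X_Q(D)G\big)-\big(BF'\cdot X_Q(A)F+AF'\cdot X_Q(B)F\big)\,.
$$
Now use \eqref{eq:beta} and Proposition \ref{prop:param}.
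\end{proof}

\begin{theorem}\label{thm:main}
Let $H=AB^{-1}$ and $K=CD^{-1}$ be minimal fractional decompositions of compatible non-local Hamiltonian structures, with $K$ non-degenerate. Let $d=\deg B+\deg C$.
\begin{enumerate}[(a)]
\item
Every finite Lenard-Magri sequence starting from zero extends to an infinite one in each of the following cases:
\begin{enumerate}[(i)]
\item $d\leq2$;
\item $\dim\mf s_0\geq d-1$;
\item $\dim\mf s_0\geq d-2$, and $B$ and $D$ are coprime.
\end{enumerate}
\item
If $d\leq1$, then every finite Lenard-Magri sequence extends to an infinite one.
\end{enumerate}
\end{theorem}
\begin{proof}
Let the sequence end with $P_N=CG$, $\xi_N=DG$. Choose $W_0\in\mc U^\ell$ with $\tilde BW_0=G$, and complete it to a power series solution of $\mc AW=P_N$. By \eqref{eq:triple}, $W$ defines an infinite formal continuation of our sequence. Since $P_N$ is a symmetry, by Lemma \ref{lem:closed} it suffices to show that $W$ is local.

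(a) The continued sequence lies in $\mf s$, so we are done if $\mf s_0=\mf s$. This holds in case (ii) by Proposition \ref{prop:radical}, and in case (iii) by Corollary \ref{cor:center}(c). If $B$ and $D$ are coprime, (i) is a special case of (iii).

Suppose then that $d\leq2$ and $0\neq P\in\Ker B^*\cap\Ker D^*$. We may assume that the given sequence is non-zero. By Lemma \ref{lem:assoc} we have $\Ker B^*=A(\Ker B)$. So Proposition \ref{prop:theta}, for $M=B$, shows that the local elements of $\Ker B$ form the radical of the skewsymmetric form $\beta_{A,B}$. We claim that this radical is all of $\Ker B$. If $\deg B=1$, this is clear. If $\deg B=2$, then $C$ is invertible, so the first non-zero term of the given sequence is some $P_n=AF$ with $F\in\Ker B$ local. The radical is thus non-zero, and the claim follows again.

Hence $P$ is local. The sequence $0\ass{H}P\ass{K}0$, prolonged by zeros, is a non-zero element of $\mf s_0$. So we are in case (ii).

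(b) Let $B$ and $D$ be coprime, and take $Y=P_N$ in Section \ref{sec:4}. Since $\dim\mf g\leq1$, we have $([w,V]|V')=\psi(w,V,V')=0$ for all $w\in\hat{\mf g}$ and $V,V'\in\mf g$. So $W$ is local by Theorem \ref{thm:lie}(b). If $B$ and $D$ are not coprime, then $\mc A|_{z=0}$ is invertible by \eqref{eq:deg}, and $W\in\mc K[[z]]^\ell$.
\end{proof}

\begin{remark}
For local $H$ and $K$, linearly independent common Casimirs give linearly independent elements of $\mf s_0$. So (iii) applies as soon as there are $\deg K-2$ of them. The result of \cite[Sec.2.6]{DSKT15} requires $\deg K-1$ of them, and strong skewadjointness of $K$.
\end{remark}

\subsection{The orthogonality conditions}

Let $\mc V$ be an algebra of differential functions with field of fractions $\mc K$, containing the coefficients of $A,B,C,D$. Orthogonal complements in $\mc V^\ell$ refer to the pairing $\tint\xi\cdot P\in\mc V/\partial\mc V$.

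\begin{proposition}\label{prop:orth}
If a finite Lenard-Magri sequence in $\mc V^\ell$ starts from zero and satisfies \eqref{eq:orth} over $\mc V$, then condition (ii) of Theorem \ref{thm:main} holds.
\end{proposition}
\begin{proof}
We first show that $\Ker B^*\subset\Span_{\mc C}\{P_n\}_{n=0}^N$. By the Wronskian construction and clearing of denominators, this span is $\Ker R^*$ for a square matrix differential operator $R$ over $\mc V$. For $f\in\mc V^\ell$, the vector $Rf$ is orthogonal to all $P_n$, so it lies in $B(\mc V^\ell)$. Let $P\in\Ker B^*$, and let $\mc E$ be the $\mc K$-span of the entries of $P$ and their derivatives. Integration by parts gives $f\cdot R^*P\in\partial\mc E$.

Let $g\in\mc E$ be an entry of $R^*P$. Take $q$ so large that all $\partial_{1,k}$ with $k\geq q$ kill $g$ and a basis of $\mc E$. These maps then commute on $\mc E$. We have $(u_1^{(q+1)})^2g=\partial y$ for some $y\in\mc E$. By \eqref{eq:comm} and descending induction, $\partial_{1,k}y=0$ for $k>q$, and $\partial_{1,q}y=2u_1^{(q+1)}g$. Applying $\partial_{1,q+1}$, we get $g=0$. Thus $P\in\Ker R^*$. In the same way, $\Ker C^*\subset\Span_{\mc C}\{\xi_n\}_{n=0}^N$.

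Let $x\in\mf s$ be a formal continuation of the given sequence. For constants $c_0,\dots,c_N$, the sequence $x'=\sum_nc_nz^{-n}x$ has terms $P_0'=\sum_nc_nP_n$ and $\xi_0'=\sum_nc_n\xi_n$. If $P_0'\in\Ker B^*$, replace all terms preceding $P_0'$ by zero. If $\xi_0'\in\Ker C^*$, replace all terms preceding $\xi_0'$ by zero. In either case, by Lemma \ref{lem:assoc}, we get an element of $\mf s$. It differs from $x'$ by a sequence with finitely many non-zero terms, all in $\mc K^\ell$. The initial terms $(P_0,\xi_0)$ of the elements so obtained span the space of all pairs with $0\ass{H}P_0\ass{K}\xi_0$. By Nakayama's lemma these elements span $\mf s$. Hence $\mf s=\mc C((z))x+\mf s_0$.
\end{proof}

\begin{remark}
Under \eqref{eq:orth} one can choose $x$ with entries in $\mc V$, by the first part of \cite[Rem.7.8]{DSK12a}, which does not involve closedness. The above proof then shows that all elements of $\mf s$ have entries in $\mc K$. So in this case the infinite sequence of Theorem \ref{thm:main} lies in $\mc K^\ell$.
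\end{remark}

\section{Examples}\label{sec:7}

\begin{example}
The NLS pair of \cite[Sec.7.3]{DSK12a} has $d=1$, and so does every local pair with $K=\partial$ and $\ell=1$. For these pairs every bi-Hamiltonian equation belongs to an infinite Lenard-Magri sequence. The Hamiltonian structure
$$
K=\begin{pmatrix}\partial^3+\partial\circ u+u\partial&v\partial\\ \partial\circ v&0\end{pmatrix}
$$
has degree $2$. By Theorem \ref{thm:main}, each of its Casimirs starts an infinite sequence, for \emph{every} compatible local $H$. In \cite{DSKT14} this was proved, in a more precise form, for one such $H$.
\end{example}

\begin{example}[the bounds in Theorem \ref{thm:main}(a)(i) and (iii) are optimal]
Let $\mf a$ be a Lie algebra over $\mc C$ with a non-degenerate invariant symmetric form, and let $u$ be the vector of coordinates in an orthonormal basis. The structures $K=\partial$ and $H=\ad u$ are compatible (they define the affine Poisson vertex algebra), and $d=\dim\mf a$. For $a\in\mf a$, the sequence $\xi_{-1}=P_0=0$, $\xi_0=a$ has next term $P_1=[u,a]$. If $a$ is central, we get an element of $\mf s_0$. If not, some entry of $P_1$ has non-zero variational derivative, so $P_1$ is not a total derivative in any field of differential functions. For $\mf a=\mf{sl}_2\oplus\mc C^{d-3}$, with any $d\geq3$, we thus get a blocked sequence, although $\dim\mf s_0\geq d-3$.
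\end{example}

\begin{example}[the bound in Theorem \ref{thm:main}(b) is optimal]
Let $\ell=2$, $K=\partial$ and $H=J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so that $d=2$. Then $\xi_{-1}=-Ju'$, $P_0=u'$, $\xi_0=u$ is a Lenard-Magri sequence. It is blocked, because $P_1=Ju$ is not a total derivative.
\end{example}

\begin{example}[the number $\nu$ must depend on $m$]
Let $k\geq0$. Take six variables $v_i,p_i$, $i=1,2,3$, and let $\mc K$ contain a quasiconstant $x$ with $\partial x=1$. For $3$-vectors $f,g,h$, let $\Psi(f,g,h)$ be the determinant with columns $(\partial^kf_1,f_2,f_3)$, $(\partial^kg_1,g_2,g_3)$, $(\partial^kh_1,h_2,h_3)$. Define the skewadjoint operator $S$ by $g\cdot Sf\sim\Psi(f,g,v)$. Let $a={\rm diag}(1,-1,0)$ and
$$
K=\begin{pmatrix}0&\partial\\ \partial&0\end{pmatrix}\,,\qquad
H=\begin{pmatrix}0&a\\-a&S\end{pmatrix}\,.
$$
Then $(K-zH)(\alpha,f)=\big((\partial-za)f,\ (\partial+za)\alpha-zSf\big)$. On three vectors with second components $f,g,h$, the left hand side of \eqref{eq:jacobi} for $K-zH$ is
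$$
\sim-z\sum_{\rm cyc}\Psi\big(f,g,(\partial-za)h\big)=-z\,\partial\Psi(f,g,h)\,,
$$
because $a$ has trace zero. So $H$ and $K$ are compatible Hamiltonian structures, with $\ell=d=6$.

The second components of the elements of $\mf g$ are the series $f=e^{zax}f^0$, with $f^0\in\mc C((z))^3$. On $\mf g$ we have $\psi=-z\Psi(f,g,h)=-z^{k+1}\det(f^0,g^0,h^0)$. So the center of $\mf g$ is given by $f=0$. On the other hand, with $e_1=(1,0,0)$, the vectors $\xi_n=(0,\frac{x^n}{n!}e_1)$, $0\leq n\leq k$, form a Lenard-Magri sequence starting from zero. By Corollary \ref{cor:center}(a), no infinite Lenard-Magri sequence starting from zero has this $\xi_0$. Hence Theorem \ref{thm:finite} fails for this pair with any $\nu<k$.
\end{example}

\begin{example}[failure of closedness for non-coprime denominators]\label{ex:closed}
Take two variables $u,v$. For a non-zero function $g=g(u)$ let
$$
S_g=\begin{pmatrix}0&g^{-1}\partial\\ \partial\circ g^{-1}&0\end{pmatrix}\,,\qquad
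S_g^{-1}=\begin{pmatrix}0&g\,\partial^{-1}\\ \partial^{-1}\circ g&0\end{pmatrix}\,.
$$
We have $S_g=D_\eta-D_\eta^*$ for $\eta=(0,u'/g)$. So $S_g$ is symplectic, and $S_g^{-1}$ is Hamiltonian by \cite[Thm.6.2]{DSK12a}. Since $S_g^{-1}$ is linear in $g$, the structures $H=S_u^{-1}$ and $K=S_1^{-1}$ are compatible. Their minimal fractional decompositions have $A=C=1$, $B=S_u$, $D=S_1$, and $(0,1)\in\Ker B^*\cap\Ker D^*$. We have
$$
0\ass{H}0\ass{K}0\ass{H}(u,0)\ass{K}(0,u')\,,
$$
and $(0,u')$ is not closed. This contradicts \cite[Thm.6.19(b)]{DSK12a}, taken with $F_0=F_1=0$. It also shows that, for non-coprime denominators, the continuation in the proof of Theorem \ref{thm:main} cannot be replaced by an arbitrary one.
\end{example}

\end{document}
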